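\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex*}{Example}
\newtheorem*{problem*}{Problem}

\newcommand\F{{\mathbb F}}
\newcommand\G{{\mathbb G}}
\newcommand\R{{\mathbb R}}
\renewcommand\S{{\mathbb S}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cR{{\mathcal R}}
\newcommand\bJ{{\mathbf J}}
\newcommand\bv{{\mathbf v}}
\newcommand\dv[1]{\overrightarrow{#1}}
\DeclareMathOperator{\rk}{rk}

\title{Orientable matroids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

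\begin{document}

\begin{abstract}
Orientable binary and ternary matroids are representable over the real numbers. We show that this fails over every finite field with at least five elements: for each prime power $q\geq5$, there is an orientable matroid that is representable over a field $K$ exactly when $K$ contains $\F_q$. For a prime $p\geq5$, rank $4$ and $p+11$ elements suffice. The examples are supersolvable, and in this class the bound is sharp, since we prove that orientable supersolvable quaternary matroids are golden ratio matroids. We also show that every matroid is representable over the same infinite fields as some orientable matroid of rank $3$. As in the lift theorems of Baker and Lorscheid, a representation over a pasture is assembled from compatible local pieces. The case of arbitrary quaternary matroids remains open.
\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

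\section*{Introduction}

\subsection*{Overview}
This paper asks what an orientation can tell us about a matroid that is already represented over a finite field. We write
\begin{itemize}
\item[] $\F_q$ for the field with $q$ elements,
\item[] $\S$ for the sign hyperfield, whose matroids are oriented matroids,
\item[] $\G$ for the golden ratio partial field.
\end{itemize}

Over the two smallest fields, an orientation is a strong constraint. Bland and Las Vergnas \cite{BLV} showed that orientable binary matroids are regular, and Lee and Scobee \cite{LS} showed that orientable ternary matroids are dyadic. In both cases the matroid is representable over $\R$. Baker and Lorscheid \cite{BL} explain these two results as lift theorems for representations over pastures.

It had been conjectured that every orientable matroid that is representable over a finite field is also representable in characteristic $0$. The recent preprint \cite{charp}, which also discusses variants of the conjecture, disproves it. Its counterexample in characteristic $p$ has rank $2p+2$ and $4p+5$ elements, and it is represented over the field with $p^{p+2}$ elements. This leaves the question of how far the theorems of Bland--Las Vergnas and Lee--Scobee extend.

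\begin{problem*}
For which $q$ is every orientable $\F_q$-representable matroid representable over $\R$, or at least over some field of characteristic $0$?
\end{problem*}

Our first result completes the answer for all $q\neq4$. It shows that for $q\geq5$, an orientation does not guarantee representability over a single additional field.

\begin{thmA}\label{thmA}
Let $q\geq5$ be a prime power.
\begin{enumerate}
\item There is an orientable supersolvable matroid that is representable over a field $K$ if and only if $K$ contains $\F_q$.
\item If $q=p$ is prime, then there is such a matroid of rank $4$ with $p+11$ elements.
\end{enumerate}
\end{thmA}

In comparison with \cite{charp}, the new features are that the finite field is prescribed, that it can be a prime field, and that the rank in (2) is bounded. Part (1) is Theorem \ref{thm: all q}, and part (2) is Theorem \ref{thm: primes}.

Over $\F_4$, the same class of matroids obeys a theorem of Lee--Scobee type.

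\begin{thmA}\label{thmB}
Every orientable supersolvable $\F_4$-representable matroid is representable over $\G$, and hence over $\R$.
\end{thmA}

\begin{cor*}
Every orientable supersolvable $\F_q$-representable matroid is representable over $\R$ if and only if $q\leq4$.
\end{cor*}

The closest earlier work is that of Robbins and Slilaty \cite{RS}, who characterize the orientations of quaternary matroids that come from golden ratio matrices. Theorem \ref{thmB} puts no condition on the orientation. It is proved as Theorem \ref{thm: golden}, and the corollary as Corollary \ref{cor: threshold}. We have not been able to decide the Problem for $q=4$ without supersolvability.

Finally, orientability places no restriction at all on representability over infinite fields.

\begin{thmA}\label{thmC}
For every matroid $N$, there is an orientable matroid of rank $3$ that is representable over exactly the same infinite fields as $N$.
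\end{thmA}

Thus every characteristic set of a matroid is the characteristic set of an orientable matroid. By Kahn's theorem \cite{Kahn}, this includes all finite sets of primes, whereas the examples of \cite{charp} have one characteristic. Theorem \ref{thmC} is proved as Theorem \ref{thm: universality}.

\subsection*{The main technique}
We take from \cite{BL} the viewpoint that a $K$-representation together with an orientation is one representation over the product pasture $K\times\S$. To orient a represented matroid is then to lift its representation along $K\times\S\to K$. Our proofs resemble those of \cite{BL} in that a representation over a pasture can be built from small pieces, as long as these are compatible. In \cite{BL}, the compatibility conditions come from Tutte's homotopy theorem. Our matroids have modular hyperplanes, which allows us to verify compatibility directly.

The examples are \emph{books}: planes, called pages, that are glued along a common modular line, called the spine. Each page imposes one condition on the positions of the points of the spine. Over any pasture, representations of the pages glue if they agree on the spine. Over a field, agreement means that the conditions have a common solution. Over $\S$, it only means that the points come in the same order. So the book is orientable as soon as each condition \emph{separately} has a real solution in one fixed order.

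\begin{ex*}
Take a spine with points $0<1<x_2<x_3<x_4<\infty$. Let one page say that $0,1,x_2,x_3,x_4$ is an arithmetic progression, and let another say that $x_3^2=x_4$. Each condition has an increasing real solution. Together they say that $9=4$. The resulting book has $16$ elements and rank $4$. It is orientable, and it is representable exactly over the fields of characteristic $5$.
\end{ex*}

The pages are von Staudt's configurations for addition and multiplication. That a suitably ordered von Staudt system gives an oriented matroid, whether or not it has a real solution, is an idea from the work of Mn\"ev \cite{Mnev} and Shor \cite{Shor}. Their constructions lie in one plane and need general position, which a small field does not provide. We avoid this by giving each condition its own plane. The other ingredient is an ordering of $\F_q$ for which the equations compatible with the order already define the field.

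\subsection*{Content overview}
Section \ref{sec: background} recalls pastures, orientations and supersolvable matroids. In Section \ref{sec: books}, we glue representations of pages over an arbitrary pasture. Section \ref{sec: ladders} attaches a book to a system of equations and gives a criterion for lifting its representations to $K\times\S$. Section \ref{sec: golden} contains the proof of Theorem \ref{thmB}. Theorems \ref{thmA} and \ref{thmC} are deduced in Section \ref{sec: applications}.

\section{Background}\label{sec: background}

Our references are \cite{Oxley} for matroids, \cite{BLSWZ} for oriented matroids and \cite{BL} for pastures.

\subsection{Representations over pastures}
A \emph{pasture} $P$ consists of an abelian group $P^\times$, an absorbing element $0$, and a set of unordered formal sums $a+b+c$ that are called \emph{null}. One requires that null sums stay null when multiplied by an element of $P^\times$, that $a+0+0$ is null exactly when $a=0$, and that $1+\epsilon+0$ is null for exactly one $\epsilon$, written $-1$. It follows that $a+b+0$ is null exactly when $b=-a$. Morphisms are multiplicative maps that preserve $0$, $1$ and null sums.

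Every field is a pasture. So is $\G=\{0\}\cup\{\pm\tau^k\mid k\in\Z\}$, where $\tau=(1+\sqrt5)/2$ and a sum is null if it vanishes in $\R$. In $\S=\{0,1,-1\}$, a sum is null if all its terms are $0$ or if both $1$ and $-1$ occur. Taking signs is a morphism $\R\to\S$.

Let $M$ be a matroid of rank $r$ on $E$. A \emph{$P$-representation} of $M$ is an alternating function $\Delta:E^r\to P$ that is nonzero exactly on the bases of $M$, and for which
\begin{equation}\label{eq: plucker}
\Delta(\bJ e_1e_2)\Delta(\bJ e_3e_4)-\Delta(\bJ e_1e_3)\Delta(\bJ e_2e_4)+\Delta(\bJ e_1e_4)\Delta(\bJ e_2e_3)
\end{equation}
is null for all $\bJ\in E^{r-2}$ and $e_1,\dots,e_4\in E$. To \emph{rescale} $\Delta$ by a function $d:E\to P^\times$ is to multiply each value $\Delta(e_1,\dots,e_r)$ by $d(e_1)\cdots d(e_r)$.

Over a field, this gives the usual notion of representability \cite{BB}. The $\S$-representations of $M$ are the chirotopes with underlying matroid $M$ \cite[Thm.\ 3.6.2]{BLSWZ}, and we call them \emph{orientations}.

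The product $P\times Q$ has unit group $P^\times\times Q^\times$, and a sum in it is null if both projections are null. A representation over $P\times Q$ is therefore a pair consisting of a $P$-representation and a $Q$-representation. In particular, a $K$-representation of $M$ \emph{lifts along} $K\times\S\to K$, in the sense that it is the image of a $(K\times\S)$-representation, if and only if $M$ is orientable.

\subsection{Orientations}
We use the following standard facts from \cite{BLSWZ}. An orientation induces an orientation of every minor. The Fano matroid is not orientable. An oriented matroid has a single-element extension in general position, and contracting the new element shows that truncations of orientable matroids are orientable.

Oriented matroids of rank $2$ are realizable. Hence an orientation of a simple matroid gives each line a cyclic order, which is defined up to reversal and is unchanged by rescaling. Explicitly, let $[\,\cdot\,,\cdot\,]$ be the orientation of the line, choose a point $\infty$ on it, and rescale so that $[\infty,x]=1$ for all $x\neq\infty$. Then the relation $[x,y]=1$ is a total order on the other points, and $\infty$ closes it up to the cyclic order.

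\subsection{Supersolvable matroids}
Let $M$ be a simple matroid. A hyperplane $H$ is \emph{modular} if any two distinct points $u,v\notin H$ are collinear with a point of $H$. This point is unique, and we denote it by $\pi(u,v)$. If $v\in Z-H$, then replacing each other point $u\in Z-H$ by $\pi(v,u)$ does not change the closure of $Z$. Therefore
\begin{equation}\label{eq: rank}
\rk Z \ = \ 1+\rk\big((Z\cap H)\cup\{\pi(v,u)\mid u\in Z-H,\ u\neq v\}\big).
\end{equation}
Thus $M$ is determined by $M|H$ and $\pi$.

A simple matroid $M$ is \emph{supersolvable} if it has rank at most $1$, or if it has a modular hyperplane $H$ such that $M|H$ is supersolvable. This is the recursive form of Stanley's definition \cite{Stanley}.

\section{Representations of books}\label{sec: books}

\subsection{Pages}
Fix a finite set $L$ with at least three elements, and a pasture $P$.

\begin{df}
A \emph{page with spine $L$} is a simple matroid of rank $3$ in which $L$ is a modular line. A \emph{bracket} is a $P$-representation $[\,\cdot\,,\cdot\,]$ of the uniform matroid of rank $2$ on $L$. A $P$-representation $\Delta$ of a page \emph{extends} the bracket if $\Delta(v,x,y)=[x,y]$ for all $v\notin L$ and $x,y\in L$.
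\end{df}

A \emph{vector on $L$} is a formal multiple $cx$ with $c\in P$ and $x\in L$, where all $0x$ are identified. We allow such vectors as arguments of a representation by pulling out the scalars. The sums \eqref{eq: plucker} remain null, since their three terms acquire the same factor.

\begin{lemma}\label{lemma: differences}
Let $\Delta$ be a $P$-representation of a page.
\begin{enumerate}
\item After rescaling at the points outside $L$, it extends some bracket.
\item If $\Delta$ extends $[\,\cdot\,,\cdot\,]$, then there are vectors $\dv{va}$ on $L$, for all $v\notin L$ and all points $a$, such that
\[
\Delta(v,a,b) \ = \ [\dv{va},\dv{vb}].
\]
Here $\dv{va}=a$ for $a\in L$, and $\dv{vv}=0$. For distinct $v,a\notin L$, the vector $\dv{va}$ is a nonzero multiple of $\pi(v,a)$, and $\dv{av}=-\dv{va}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v,v'\notin L$, and let $x,y,y'\in L$ be distinct. In \eqref{eq: plucker} with $\bJ=(x)$ and the elements $v,v',y,y'$, the first term vanishes. It follows that $\Delta(v,x,y)/\Delta(v',x,y)$ is unchanged when $y$ is replaced by $y'$. This ratio is symmetric in $x$ and $y$, so it depends only on $v$ and $v'$. This proves (1).

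For (2), let $v,a\notin L$ be distinct. Put $x=\pi(v,a)$, choose $y\in L-\{x\}$, and let $c=\Delta(v,a,y)/[x,y]\in P^\times$. In \eqref{eq: plucker} with $\bJ=(v)$ and the elements $a,x,y,b$, the first term vanishes. Hence $\Delta(v,a,b)=c\,\Delta(v,x,b)$ for every $b$. Set $\dv{va}=cx$. Applying this identity in both of the last two arguments gives the displayed formula. Finally,
\[
[\dv{av},y] \ = \ \Delta(a,v,y) \ = \ -\Delta(v,a,y) \ = \ -[\dv{va},y].
\]
Both vectors are multiples of $x$, so $\dv{av}=-\dv{va}$.
\end{proof}

\subsection{Gluing}
Let $M_1,\dots,M_m$ be pages with spine $L$. Write the ground set of $M_i$ as $L\sqcup E_i$, and assume that the $E_i$ are pairwise disjoint. Let $E=L\cup E_1\cup\dots\cup E_m$.

\begin{df}
The \emph{book} with pages $M_1,\dots,M_m$ is the matroid $M$ on $E$ whose flats are the sets that meet every page in a flat.
\end{df}

This is Brylawski's generalized parallel connection along $L$ (\cite{Brylawski}, \cite[Section 11.4]{Oxley}), iterated. It is simple, and each page is a restriction of it. It is supersolvable, since $E-E_m$ is a modular hyperplane that carries a book with one page fewer.

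We describe the bases. Each $E-E_i$ is a proper flat, so a basis contains an independent tuple $\bv=(v_1,\dots,v_m)$ with $v_i\in E_i$. Define the \emph{projection} of $a\in L$ to be $a$, and that of $a\in E_i-\{v_i\}$ to be $\pi(v_i,a)$. The closure of $\bv$ and $a$ consists of $\bv$ and all points with the same projection as $a$. The closure of $\bv$ and two points with different projections contains $L$, and so it is $E$. Thus $M$ has rank $m+2$, and $(\bv,a,b)$ is a basis if and only if $a$ and $b$ have different projections.

The following theorem is a case of the description of foundations of generalized parallel connections by Baker, Lorscheid, Walsh and Zhang \cite{BLWZ}. For $P=\S$, see also Hochst\"attler and Nickel \cite{HN}. We include a direct proof.

\begin{thm}\label{thm: gluing}
Suppose that the pages have $P$-representations $\Delta_1,\dots,\Delta_m$ that extend the same bracket. Then the book $M$ is representable over $P$.
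\end{thm}

\begin{proof}
For $\bv\in E_1\times\dots\times E_m$ and $a\in E$, let $a_\bv=a$ if $a\in L$, and let $a_\bv=\dv{v_ia}$ if $a\in E_i$. Define
\[
\Delta(\bv,a,b) \ = \ [a_\bv,b_\bv].
\]
This vanishes if two arguments coincide. Two listings of the same $(m+2)$-set in this form are related by exchanges of $a$ with $b$, and of $a$ with $v_i$ when $a\in E_i$. The first exchange changes the sign. So does the second. Indeed, if $b\in L\cup E_i$, then the value is $\Delta_i(v_i,a,b)$. Otherwise $b_\bv$ is unaffected, and $\dv{av_i}=-\dv{v_ia}$.

Hence $\Delta$ extends uniquely to an alternating function on $E^{m+2}$ that vanishes on all tuples missing some $E_i$. By the description above, it is nonzero exactly on the bases of $M$.

Fix $\bJ\in E^m$ with distinct entries. We verify \eqref{eq: plucker} according to how many of the sets $E_i$ are missed by $\bJ$. Reordering $\bJ$ does not affect the relation.

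\emph{No set is missed.} We may take $\bJ=\bv$. Then $\Delta(\bJ ef)=[e_\bv,f_\bv]$, and the relation follows from the one for the bracket.

\emph{One set is missed}, say $E_1$. We may take $\bJ=(v_2,\dots,v_m,a)$. For $e\notin E_1$, the vector $e_\bv$ does not depend on $v_1$, and we call it $e'$. For $e\in E_1$, let $e'=e$. We claim that
\[
\Delta(e,\bJ,f) \ = \ \Delta_1(e',a',f') \qquad\text{for all } e,f\in E.
\]
If $e,f\notin E_1$, then both sides vanish. If $e\in E_1$, then we take $v_1=e$, and both sides equal $[a_\bv,f_\bv]$ by Lemma \ref{lemma: differences}. The case $f\in E_1$ follows by antisymmetry. So the relation follows from the one for $\Delta_1$.

\emph{Two sets are missed}, say $E_1$ and $E_2$. We may take $\bJ=(v_3,\dots,v_m,a,b)$. Then $\Delta(\bJ ef)$ has the same value for all $e\in E_1$ and $f\in E_2$, and it vanishes unless $\{e,f\}$ meets both sets. Choose distinct $x,y\in L$, and let $e''$ be $x$ on $E_1$, $y$ on $E_2$ and $0$ elsewhere. Then $\Delta(\bJ ef)$ is a constant multiple of $[e'',f'']$, and the relation again follows from the one for the bracket.

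If three or more sets are missed, then all terms vanish.
\end{proof}

\section{Lifts for ordered systems of equations}\label{sec: ladders}

\subsection{Ladders}
Let $X$ be a finite set with two distinguished elements $0$ and $1$, and let $L=X\sqcup\{\infty\}$.

\begin{df}
A \emph{ladder} on $X$ is a list $(x_1,y_1),\dots,(x_k,y_k)$ of $k\geq2$ pairs in $X$, marked as either \emph{additive} or \emph{multiplicative}. We require that the $x_i$ are distinct, that the $y_i$ are distinct, and that $x_i\neq y_i$ for each $i$. In the multiplicative case, we also require that no entry is $0$.

An injective map $\varphi$ from $X$ to a field \emph{satisfies} an additive ladder if $\varphi(y_i)-\varphi(x_i)$ is independent of $i$. It satisfies a multiplicative ladder if $\varphi(0)=0$ and $\varphi(y_i)/\varphi(x_i)$ is independent of $i$.
\end{df}

Put $o=\infty$ in the additive case and $o=0$ in the multiplicative case. The \emph{page of the ladder} has ground set $L\sqcup\{a_1,\dots,a_k,c,c'\}$, and its lines with at least three points are
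\[
L,\qquad \{a_1,\dots,a_k,\infty\},\qquad \{c,c',o\},\qquad \{a_i,c,x_i\},\qquad \{a_i,c',y_i\}
\]
for $1\leq i\leq k$. Any two of these sets share at most one point, so they define a simple matroid of rank $3$. Any two points outside $L$ lie in one of them, so $L$ is modular. The elements $0$ and $1$ play no role in the additive case.

\begin{lemma}\label{lemma: page}
Let $K$ be a field and $\varphi:X\to K$ an injective map, with $\varphi(0)=0$ if the ladder is multiplicative. Then the assignment
\[
\infty\longmapsto(1,0,0),\qquad x\longmapsto(\varphi(x),1,0)
\]
extends to a representation of the page in $K^3$ if and only if $\varphi$ satisfies the ladder.
\end{lemma}

\begin{proof}
In an extension, the points outside $L$ can be scaled to have last coordinate $1$. We view them as points of the affine plane $K^2$. Then $\infty$ is the horizontal direction, and $x\in X$ is the direction $(\varphi(x),1)$.

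The $a_i$ lie on a horizontal line that contains neither $c$ nor $c'$. After a translation and a homothety, this line is $K\times\{0\}$ and $c=(0,-1)$. Hence $a_i=(\varphi(x_i),0)$. In the additive case, $c'=(-d,-1)$ for some $d$, and the line $\{a_i,c',y_i\}$ gives $\varphi(y_i)=\varphi(x_i)+d$. In the multiplicative case, $c'=(0,-1/d)$ for some $d\neq0$, and we get $\varphi(y_i)=d\,\varphi(x_i)$.

Conversely, if $\varphi$ satisfies the ladder, then these formulas define $k+2$ distinct affine points, any two of which have the prescribed direction. Since $\varphi$ is injective, no two of them are collinear with a second point of $L$. The points $c$ and $c'$ are not on the line of the $a_i$, and $a_i,c,c'$ are not collinear because $x_i\neq y_i$. So the vectors represent the page.
\end{proof}

\subsection{The lift theorem for ordered systems}

\begin{df}
A \emph{system} $\cR$ is a nonempty finite set of ladders on $X$. Its book $M(\cR)$ has one page for each ladder. A \emph{solution} of $\cR$ in a field $K$ is an injective map $\varphi:X\to K$ with $\varphi(0)=0$ and $\varphi(1)=1$ that satisfies every ladder in $\cR$.

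The system is \emph{ordered} if $X$ has a total order for which each ladder, taken on its own, has an increasing solution in $\R$.
\end{df}

\begin{thm}\label{thm: lift}
Let $\cR$ be a system and $K$ a field.
\begin{enumerate}
\item The matroid $M(\cR)$ is representable over $K$ if and only if $\cR$ has a solution in $K$.
\item If $\cR$ is ordered, then $M(\cR)$ is orientable. In particular, all its $K$-representations lift along $K\times\S\to K$.
\end{enumerate}
\end{thm}

\begin{proof}
In a $K$-representation of $M(\cR)$, the vectors of $L$ span a space of dimension $2$. After choosing coordinates on this space and rescaling, they are $(1,0)$ for $\infty$ and $(\varphi(x),1)$ for $x\in X$, where $\varphi$ is injective with $\varphi(0)=0$ and $\varphi(1)=1$. Lemma \ref{lemma: page}, applied to each page, shows that $\varphi$ is a solution.

Now suppose that $\varphi$ satisfies one ladder. Represent its page as in Lemma \ref{lemma: page}, with last coordinate $1$ outside $L$. The determinant then extends the bracket
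\begin{equation}\label{eq: bracket}
[\infty,x]=1,\qquad [x,y]=\varphi(x)-\varphi(y)\qquad(x,y\in X).
\end{equation}
If $\varphi$ is a solution of $\cR$, then this bracket is the same for all pages. Theorem \ref{thm: gluing} with $P=K$ completes the proof of (1).

For (2), choose an increasing real solution for each ladder, and take signs in the resulting representation of its page. The signs of \eqref{eq: bracket} depend only on the order of $X$. So all these orientations extend the same bracket, and Theorem \ref{thm: gluing} applies with $P=\S$.
\end{proof}

\subsection{Forward equations}
Suppose that $X$ is totally ordered and that its first two elements are $0<1$. A \emph{forward equation} is one of the following two ladders, where $x=y$ is allowed:
\begin{itemize}
\item the additive ladder $(0,y),(x,z)$ with $0<x<z$ and $0<y<z$, which we write as $z=x+y$;
\item the multiplicative ladder $(1,y),(x,z)$ with $1<x<z$ and $1<y<z$, which we write as $z=xy$.
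\end{itemize}
A solution $\varphi$ has $\varphi(z)=\varphi(x)+\varphi(y)$ in the first case, and $\varphi(z)=\varphi(x)\varphi(y)$ in the second.

\begin{lemma}\label{lemma: forward}
Every system of forward equations is ordered.
\end{lemma}

\begin{proof}
Consider one equation, and put $\varphi(0)=0$ and $\varphi(1)=1$. Give the elements strictly between $1$ and $z$ increasing values, in the interval $(1,2)$ for a sum and in $(2,4)$ for a product. The value of $\varphi(z)$ prescribed by the equation exceeds all earlier values. Give the elements after $z$ increasing values above $\varphi(z)$.
\end{proof}

\section{The golden ratio lift}\label{sec: golden}

\subsection{Regular pentagons}
Five cyclically ordered points of a real projective line are \emph{regular} if, listed in this order, they are projectively equivalent to
\[
(\infty,\ 0,\ 1,\ \tau,\ \tau^2).
\]
Since $\tau^2=\tau+1$, the map $t\mapsto\tau^2/(\tau^2-t)$ rotates this list, and $t\mapsto\tau^2-t$ reverses its cyclic order. So regularity depends neither on the starting point nor on the direction. The differences of distinct elements of $\{0,1,\tau,\tau^2\}$ all lie in $\G^\times$.

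The next lemma is the reason why $\F_4$ behaves differently from larger fields.

\begin{lemma}\label{lemma: quadrangle}
Suppose that the page of an additive ladder $(x_1,y_1),(x_2,y_2)$ is $\F_4$-representable and has an orientation $\chi$. Then the spine consists of the five distinct points $\infty,x_1,x_2,y_1,y_2$. In its cyclic order, the two neighbours of $\infty$ are either $x_1$ and $y_2$, or $x_2$ and $y_1$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma: page} gives an injective map $\varphi:X\to\F_4$ with
\[
\varphi(x_1)+\varphi(y_2) \ = \ \varphi(x_2)+\varphi(y_1).
\]
As the characteristic is $2$, we have $x_1=y_2$ if and only if $x_2=y_1$. If both hold, then $a_1,a_2,c,c',\infty,x_1,x_2$ form a Fano matroid, which is not orientable. So the five points are distinct, and they exhaust the spine.

By Lemma \ref{lemma: differences}, we can rescale $\chi$ so that it extends a bracket, and then so that $[\infty,x]=1$ for all $x\in X$. There are signs $\epsilon_i,\epsilon_i',\delta,\delta'$ with
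\[
\dv{ca_i}=\epsilon_ix_i,\qquad \dv{c'a_i}=\epsilon_i'y_i,\qquad \dv{a_1a_2}=\delta\infty,\qquad \dv{cc'}=\delta'\infty.
\]
Compute $\chi(a_1,a_2,c)$ by Lemma \ref{lemma: differences}, using each of the three points in turn as the base point. Do the same for $\chi(a_1,a_2,c')$ and $\chi(c,c',a_i)$. This gives
\begin{align*}
-\delta\epsilon_1 \ &= \ -\delta\epsilon_2 \ = \ \epsilon_1\epsilon_2\,[x_1,x_2],\\
-\delta\epsilon_1' \ &= \ -\delta\epsilon_2' \ = \ \epsilon_1'\epsilon_2'\,[y_1,y_2],\\
\delta'\epsilon_i \ &= \ \delta'\epsilon_i' \ = \ \epsilon_i\epsilon_i'\,[x_i,y_i]\qquad(i=1,2).
\end{align*}
Hence $\epsilon_1=\epsilon_2=\epsilon_1'=\epsilon_2'$, and therefore
\[
[x_1,x_2]=[y_1,y_2]\qquad\text{and}\qquad[x_1,y_1]=[x_2,y_2].
\]
So in the total order on $X$ given by the bracket, both rows of the array $\left(\begin{smallmatrix}x_1&y_1\\x_2&y_2\end{smallmatrix}\right)$ increase in the same direction, and so do both columns. The least and the greatest element thus occupy opposite corners.
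\end{proof}

\subsection{The lift theorem for supersolvable matroids}

\begin{thm}\label{thm: golden}
Let $M$ be a supersolvable $\F_4$-representable matroid of rank $r$ with an orientation $\chi$. Then $M$ is represented by a real matrix with $r$ rows such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every nonzero maximal minor lies in $\G^\times$;
\item every line with five points is regular for the cyclic order given by $\chi$.
\end{enumerate}
In particular, $M$ is representable over $\G$.
\end{thm}

\begin{proof}
We use induction on $r$, the case $r\leq1$ being clear. Let $H$ be a modular hyperplane such that $M|H$ is supersolvable, and let $Y$ be its complement. By induction, $M|H$ is represented by vectors $w(x)\in V=\R^{r-1}$ that satisfy (i) and (ii) for the induced orientation. We abbreviate $w(\pi(u,v))$ to $w_{uv}$.

A \emph{drawing} of a subset $Z\subseteq Y$ is a family of points $p_u\in V$, for $u\in Z$, such that
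\[
p_v-p_u \ = \ c_{uv}\,w_{uv}\qquad\text{with } c_{uv}\in\R^\times
\]
for all distinct $u,v\in Z$. Translates and nonzero multiples of drawings are drawings. Given a drawing of $Y$, the vectors $(w(x),0)$ and $(p_u,1)$ represent $M$, by \eqref{eq: rank}.

If moreover all $c_{uv}$ lie in $\G^\times$, then (i) holds. Indeed, a basis contains some $u\in Y$. Subtracting the column of $u$ from the other columns in $Y$ expresses the minor, up to sign, as a product of numbers $c_{uv}$ and a maximal minor for $M|H$. As for (ii), we only need to consider lines with five points that are not contained in $H$. These have four points in $Y$ and one in $H$.

Suppose first that $Y$ lies on a line. If $Y$ is a single point, then we draw it anywhere. Otherwise this line is $Y\cup\{x\}$ for some $x\in H$, and $|Y|\leq4$. Put $p_u=t_u\,w(x)$, where the numbers $t_u\in\{0,1,\tau,\tau^2\}$ increase along the cyclic order starting from $x$. Then (i) and (ii) hold.

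From now on, assume that $Y$ contains three non-collinear points.

\smallskip
\emph{Step 1. If $a,b,u\in Y$ are not collinear, then every drawing of $\{a,b\}$ extends uniquely to $\{a,b,u\}$, and the ratios of $c_{ab}$, $c_{bu}$ and $c_{ua}$ lie in $\G^\times$.}

The points $\pi(a,b)$, $\pi(b,u)$ and $\pi(u,a)$ are distinct, and they lie on the line in which $H$ meets the plane of $a,b,u$. So $w_{ab}$, $w_{bu}$ and $w_{ua}$ satisfy a linear relation with nonzero coefficients, which is unique up to a scalar. Drawings of $\{a,b,u\}$, up to translation, correspond to such relations. By Cramer's rule and (i) for $M|H$, the ratios of the coefficients lie in $\G^\times$.

\smallskip
\emph{Step 2. Every set $Z\subseteq Y$ of four points that are not all collinear has a drawing.}

Suppose that $Z=\{a,b,u,v\}$ has rank $4$. Draw $\{a,b\}$, and extend the drawing to $u$ and to $v$ by Step 1. Then $p_v-p_u$ lies in the span of $w_{au}$ and $w_{av}$, and also in the span of $w_{bu}$ and $w_{bv}$. These two spaces of dimension $2$ are distinct, because $Z$ has rank $4$, and both contain $w_{uv}$. So $p_v-p_u$ is a multiple of $w_{uv}$. It is nonzero, since $\pi(a,u)\neq\pi(a,v)$.

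Now suppose that $Z$ has rank $3$. Its plane meets $H$ in a line $L$, whose vectors span a subspace $V'\subseteq V$ of dimension $2$. If $Z$ consists of three collinear points $a_1,a_2,a_3$ and a point $c$, then put $p_c=0$. Choose an affine line in $V'$ with direction $w_{a_1a_2}$ that avoids $0$, and let $p_{a_i}$ be its intersection with $\R w_{ca_i}$. This is a drawing.

It remains to treat the case where no three points of $Z$ are collinear. Two distinct pairs in $Z$ that share a point then have different images under $\pi$. There are six pairs and $|L|\leq5$, so two disjoint pairs have the same image, which we call $\infty$. Thus $M|(L\cup Z)$ is the page of an additive ladder $(x_1,y_1),(x_2,y_2)$, and Lemma \ref{lemma: quadrangle} applies.

By (ii) for $M|H$, there are coordinates on $V'$ in which $\infty$ has direction $(1,0)$ and each other $x\in L$ has direction $(\varphi(x),1)$, where $\varphi$ takes the values $0,1,\tau,\tau^2$ in cyclic order. By the lemma, $\varphi$ maps one of the pairs $\{x_1,y_2\}$ and $\{x_2,y_1\}$ to $\{0,\tau^2\}$, and the other to $\{1,\tau\}$. Since $0+\tau^2=1+\tau$, it satisfies the ladder. The affine points provided by Lemma \ref{lemma: page} form a drawing of $Z$.

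\smallskip
\emph{Step 3. The set $Y$ has a drawing.}

Draw a non-collinear triple $T\subseteq Y$. By Step 1, this drawing is unique up to translation and scaling. By Step 2, it therefore extends to $T\cup\{u\}$ for each $u\in Y-T$, and this defines $p_u$.

Let $u,v\in Y-T$ be distinct. Each of them lies on at most one of the three lines spanned by pairs in $T$. So there are $a,b\in T$ whose line contains neither $u$ nor $v$. Take a drawing of $\{a,b,u,v\}$, and translate and scale it so that it agrees with $p_a$ and $p_b$. By the uniqueness in Step 1, it also agrees with $p_u$ and $p_v$. Hence $p_v-p_u$ is a nonzero multiple of $w_{uv}$.

\smallskip
\emph{Step 4. After scaling the drawing, \textup{(i)} and \textup{(ii)} hold.}

Let $u,v,v'\in Y$ be distinct. If they are not collinear, then $c_{uv}/c_{uv'}\in\G^\times$ by Step 1. If they are collinear, then we reach the same conclusion by comparing both numbers with $c_{ua}$, for a point $a\in Y$ off their line. So all $c_{uv}$ lie in one coset of $\G^\times$, and after scaling they lie in $\G^\times$. This gives (i).

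Let $\ell\not\subseteq H$ be a line with five points, and choose $a\in Y-\ell$. Projection from $a$ maps $\ell$ bijectively onto five collinear points of $H$. These form a whole line $\ell'$, since $M$ is $\F_4$-representable. Corresponding points of $\ell$ and $\ell'$ are equal or parallel in $M/a$. Hence the projection preserves the cyclic orders given by $\chi$, and it is a projective equivalence in our representation. As $\ell'$ is regular, so is $\ell$. This gives (ii).
\end{proof}

\section{Applications}\label{sec: applications}

\subsection{Prime fields}

\begin{thm}\label{thm: primes}
Let $p\geq5$ be a prime. There is an orientable supersolvable matroid of rank $4$ with $p+11$ elements that is representable over a field $K$ if and only if $K$ has characteristic $p$.
\end{thm}

\begin{proof}
Put $h=(p+1)/2$, so that $3\leq h$ and $h+1\leq p-1$. Let $X=\{0,1,\dots,h+1\}$ with its usual order. Let $\cR$ consist of the additive ladder
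\[
(0,1),\ (1,2),\ \dots,\ (h,h+1)
\]
and the multiplicative ladder $(1,3),(h,h+1)$.

The inclusion $X\to\R$ is an increasing solution of the first ladder. Changing its value at $h+1$ to $3h$ gives an increasing solution of the second. So $\cR$ is ordered.

A solution of $\cR$ in $K$ must have $\varphi(i)=i$ by the first ladder. The second ladder then says that $3h=h+1$, that is, $p=0$ in $K$. Conversely, if $K$ has characteristic $p$, then $\varphi(i)=i$ is injective on $X$ and is a solution.

By Theorem \ref{thm: lift}, the book $M(\cR)$ is orientable and is representable over the stated fields. It has two pages, so its rank is $4$. The spine has $h+3$ points, and the pages have $h+3$ and $4$ further points. The total is $2h+10=p+11$.
\end{proof}

\subsection{Arbitrary finite fields}

\begin{thm}\label{thm: all q}
Let $q\geq5$ be a prime power. There is an orientable supersolvable matroid that is representable over a field $K$ if and only if $K$ contains $\F_q$.
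\end{thm}

\begin{proof}
Theorem \ref{thm: primes} covers $q=5$, so let $n=q-1\geq6$. Choose a generator $g$ of $\F_q^\times$. Order $X=\F_q$ by exponent, except that $g^3$ is moved to the end:
\[
0 \ < \ 1 \ < \ g \ < \ g^2 \ < \ g^4 \ < \ g^5 \ < \ \dots \ < \ g^{n-1} \ < \ g^3.
\]
Let $\cR$ consist of all forward equations that are true in $\F_q$. By Lemma \ref{lemma: forward} and Theorem \ref{thm: lift}, the book $M(\cR)$ is orientable. Every embedding $\F_q\to K$ is a solution of $\cR$. It remains to show that every solution $\varphi:\F_q\to K$ is a homomorphism of fields.

Let $t=\varphi(g)$. The equations
\[
g^2=g\cdot g,\qquad g^3=g\cdot g^2,\qquad g^4=g^2\cdot g^2,\qquad g^{i+1}=g\cdot g^i\quad(4\leq i\leq n-2)
\]
are forward, so $\varphi(g^i)=t^i$ for $0\leq i\leq n-1$. The equation $g^3=g^4\cdot g^{n-1}$ is forward as well. It gives $t^3=t^{n+3}$, and hence $t^n=1$. So $\varphi$ is multiplicative.

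Suppose that $x+y=z$ with $x,y,z\in\F_q^\times$, and put $\lambda=g^3/z$. Then $\lambda x$ and $\lambda y$ are different from $0$ and from the last element $g^3$. So $g^3=\lambda x+\lambda y$ is a forward equation. Applying $\varphi$ and dividing by $\varphi(\lambda)$ gives $\varphi(z)=\varphi(x)+\varphi(y)$.

Finally, let $x\neq0$ and choose $y\notin\{0,-x\}$. By the previous paragraph,
\[
\varphi(y) \ = \ \varphi(x+y)+\varphi(-x) \ = \ \varphi(x)+\varphi(y)+\varphi(-x).
\]
Hence $\varphi(x)+\varphi(-x)=0$, and $\varphi$ is additive.
\end{proof}

\begin{cor}\label{cor: threshold}
For a prime power $q$, the following are equivalent.
\begin{enumerate}
\item $q\leq4$.
\item Every orientable supersolvable $\F_q$-representable matroid is representable over $\R$.
\item Every such matroid is representable over some field that does not contain $\F_q$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm: golden} gives (2) for $q=4$, and thus for $q=2$. For $q=3$, it follows from the theorem of Lee and Scobee \cite{LS} that orientable ternary matroids are dyadic. Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm: all q}.
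\end{proof}

\begin{rem}
Theorem \ref{thm: all q} limits every possible lift theorem for $\F_q\times\S$ with $q\geq5$. Let $P\to\F_q\times\S$ be a morphism along which all matroid representations lift, such as the GRS-lift of \cite{BL}. The matroid of the theorem is then representable over $P$. So $P$ has a morphism to a field $K$ only if $K$ contains $\F_q$.
\end{rem}

\subsection{Infinite fields}

\begin{thm}\label{thm: universality}
For every matroid $N$, there is an orientable matroid of rank $3$ that is representable over exactly the same infinite fields as $N$.
\end{thm}

\begin{proof}
Fix an ordering of each basis of $N$. Then $N$ is representable over a field $K$ if and only if there are $x_B\in K^\times$, one for each basis $B$, that satisfy the relations \eqref{eq: plucker}. We discard the relations that hold identically, and delete the zero terms from the others. Each remaining relation $R$ has the form $\sum\pm x_Bx_{B'}=0$, and the bases occurring in it are pairwise distinct. If no relation remains, then $N$ is representable over every field, and we take $U_{3,3}$.

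Substitute $x_B=a_B-b_B$, expand, and move the negative terms to the other side. Then $R$ becomes
\[
m_1+\dots+m_s \ = \ m_1'+\dots+m_s',
\]
where each monomial is a product of one of $a_B,b_B$ with one of $a_{B'},b_{B'}$. Each term of $R$ contributes $a_Ba_{B'}+b_Bb_{B'}$ to one side and $a_Bb_{B'}+b_Ba_{B'}$ to the other.

Let $X$ consist of the following symbols, in this order:
\begin{itemize}
\item $0$ and $1$;
\item $a_B$ and $b_B$ for each basis $B$, and $u_R$ and $v_R$ for each relation $R$;
\item one symbol for each monomial that occurs in some relation;
\item for each relation $R$, new symbols $y_1,\dots,y_s,y_1',\dots,y_s',z$.
\end{itemize}
Let $\cR$ contain the equations that express each monomial as the product of its two factors. For each $R$, put $y_0=u_R$ and $y_0'=v_R$, and add the equations
\begin{gather*}
y_j=y_{j-1}+m_j,\qquad y_j'=y_{j-1}'+m_j'\qquad(1\leq j\leq s),\\
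z=y_s+v_R,\qquad z=y_s'+u_R.
\end{gather*}
All these equations are forward, so $M(\cR)$ is orientable.

If $\varphi$ is a solution in $K$, then the numbers $x_B=\varphi(a_B)-\varphi(b_B)$ are nonzero. They satisfy every relation $R$, by the two equations for $z$. So $N$ is representable over $K$.

Conversely, let $K$ be infinite, and let $x_B\in K^\times$ satisfy the relations. Regard all $b_B$, $u_R$ and $v_R$ as indeterminates, and put $a_B=b_B+x_B$. The equations of $\cR$ then assign a well-defined polynomial over $K$ to each symbol. We claim that these polynomials are pairwise distinct.

For the first three groups of symbols, this follows from unique factorization. The polynomials that involve $u_R$ or $v_R$ are those of $y_0,\dots,y_s$, which involve only $u_R$, those of $y_0',\dots,y_s'$, which involve only $v_R$, and that of $z$, which involves both. It thus suffices to show that a nonempty sum of monomials from one side of $R$ is nonzero. Different terms of $R$ involve disjoint sets of indeterminates. A term that contributes to the sum contributes either one monomial, which is nonconstant, or two monomials, whose sum has coefficient $x_B\neq0$ at $b_{B'}$. So the sum is nonconstant, and the claim follows.

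As $K$ is infinite, the indeterminates can be given values in $K$ for which the polynomials remain distinct. This is a solution of $\cR$. By Theorem \ref{thm: lift}, the matroids $N$ and $M(\cR)$ are representable over the same infinite fields.

Let $M'$ be the truncation of $M(\cR)$ to rank $3$. It is orientable. If $M(\cR)$ is representable over an infinite field, then so is $M'$, by a generic projection. Conversely, every page of $M(\cR)$ is a restriction of $M'$. So a $K$-representation of $M'$ yields a solution of $\cR$ in $K$, exactly as in the first paragraph of the proof of Theorem \ref{thm: lift}. Hence $M'$ has the required property.
\end{proof}

\end{document}
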